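\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\dimh}{\dim_H}
\newcommand{\dimp}{\dim_P}
\newcommand{\dimb}{\overline{\dim}_B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{The Hausdorff dimension of the exceptional viewpoints of compact sets\footnote{2020 Mathematics Subject Classification: Primary 28A80. Secondary 28A78.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^n$ be compact, with packing dimension at most $d$, and let $K_x$ be the part of $K$ that can be seen from a point $x$. We show that, for $\frac12(n-1+d)<s\le d$,
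\[\dimh\{x:\dimh(K_x)\ge s\}\le\max\{2(n-1)+d-2s,\ 3(n-1)+3d-5s\},\]
and that this bound is attained for every $n\ge2$ and all such $s\le d\le n$. At $s=\frac12(n-1+d)$ the set on the left can have interior points.

For $n\ge3$ the extremal sets can be taken connected. This gives the sharp form, in higher dimensions and for disconnected sets, of a theorem that O'Neil proved for planar continua.
\end{abstract}

\section{Introduction}

A point $u$ of a compact set $K\subset\R^n$ is \emph{visible} from $x\notin K$ if the segment $[x,u]$ contains no other point of $K$. We write
\[K_x=\{u\in K:[x,u]\cap K=\{u\}\}\]
and call $x$ the \emph{viewpoint}. Since $K_x$ meets each ray from $x$ at most once, one expects it to be smaller than $K$ when $\dimh(K)>n-1$. This can fail for individual viewpoints, and the problem is to say for how many.

O'Neil~\cite{oneil} proved that a compact connected set $\Gamma\subset\R^2$ of Hausdorff dimension $d>1$ satisfies
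\begin{equation}\label{eq-oneil}
\dimh\{x:\dimh(\Gamma_x)>s\}\le\frac{d-s}{s-1}\qquad\text{for }\ \tfrac12+\sqrt{d-\tfrac34}<s\le d .
\end{equation}
He asked for the optimal bound, and whether anything similar holds in higher dimensions or for totally disconnected sets. In this paper we find the optimal estimate of this kind for arbitrary compact sets in every dimension, and for connected sets in dimensions three and above. The size of $K$ has to be measured by its packing dimension, $\dimp$. The simplest form of the result is the following.

\begin{thm}\label{thm-short}
Let $n\ge2$ and $n-1<d\le n$. If $K\subset\R^n$ is compact and $\dimp(K)\le d$, then
\[\dimh(K_x)\le\tfrac12(n-1+d)\]
for all viewpoints $x$ outside a set of Hausdorff dimension at most $\frac12(n-1+d)$. Neither of these two numbers can be reduced.
\end{thm}

It is a consequence of the next two theorems. Put
\[T(n,d,s)=\max\{2(n-1)+d-2s,\ 3(n-1)+3d-5s\},\]
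and note that $T(n,d,s)$ increases to $\frac12(n-1+d)$ as $s$ decreases to $\frac12(n-1+d)$.

\begin{thm}\label{thm-upper}
Let $n\ge2$, $n-1<d\le n$ and $\frac12(n-1+d)<s\le d$. If $K\subset\R^n$ is compact and $\dimp(K)\le d$, then
\[\dimh\{x\notin K:\dimh(K_x)\ge s\}\le T(n,d,s).\]
\end{thm}

\begin{thm}\label{thm-lower}
Let $n\ge2$, $n-1<d\le n$ and $\frac12(n-1+d)\le s\le d$. There is a compact set $K\subset\R^n$, connected if $n\ge3$, with Hausdorff dimension $s$ and upper box dimension at most $d$, for which
\[\{x\notin K:\dimh(K_x)=s\}\]
has Hausdorff dimension $T(n,d,s)$ if $s>\frac12(n-1+d)$, and has interior points if $s=\frac12(n-1+d)$.
\end{thm}

The choice $d=n$ places no restriction on $K$. For compact sets in the plane, the largest possible dimension of the set of viewpoints with $\dimh(K_x)\ge s$ is therefore
\[2\quad\text{for }s\le\tfrac32,\qquad 9-5s\quad\text{for }\tfrac32<s\le\tfrac53,\qquad 4-2s\quad\text{for }\tfrac53\le s\le2 .\]
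The sets of Theorem~\ref{thm-lower} have the same Hausdorff dimension as their exceptional visible parts. Hence packing dimension cannot be replaced by Hausdorff dimension in Theorem~\ref{thm-upper}, even for connected sets in $\R^3$.

Most earlier work concerns parallel rays and almost every direction, the setting of~\cite{jjmo}. For general compact sets, Orponen~\cite{orponen1} obtained the first non-trivial bound and D\k{a}browski~\cite{dabrowski} improved it. Orponen and Rutar~\cite{or} reached $\frac32$ in the plane, Orponen~\cite{orponen2} showed that this is sharp, and He, Jian and Liang~\cite{hjl} deduced the bound $n-\frac12$ in $\R^n$. A drop in dimension for Ahlfors regular sets is proved in~\cite{dabrowski,lt}. Directions become viewpoints on a hyperplane after a projective transformation. The exceptional sets found here can have dimension greater than $n-1$, so they cannot be detected by looking at directions.

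We use several ideas from these papers. It was observed in~\cite{orponen1} that an $L^2$ estimate limits the number of lines that miss $K$ while passing close to much of it. In our proof, a single density exponent $h$ controls both the number of such lines and the number of them through each exceptional viewpoint. The Furstenberg set theorem of Ren and Wang~\cite{rw} compares the two counts, and $h$ drops out. Our examples follow the plan of~\cite{orponen2}, in which each part of the set is in turn made transparent to the lines of sight of the rest. The new ingredient, Lemma~\ref{lem-block}, is a family of lines that is extremal for the Furstenberg problem and for the $L^2$ estimate at the same time. It is a many-scale version of the grids of Elekes~\cite{elekes} and Wolff~\cite{wolff}. As in~\cite{hjl}, we reduce higher dimensions to the plane.

We do not determine the optimal bound for connected sets in the plane. There~\eqref{eq-oneil} shows that connectedness makes a real difference.

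\section{Background results and preliminary estimates}

We write $\dimb$ for upper box dimension, $N_r(A)$ for the least number of balls of radius $r$ needed to cover $A$, and $\|\nu\|$ for the total mass of a measure. The sign $\preceq$ denotes inequality up to a constant that does not depend on the scales involved. A \emph{dyadic} scale is a number $2^{-j}$ with $j\ge0$. Dyadic intervals and squares are half-open unless we say otherwise.

A measure $\nu$ is \emph{$s$-Frostman} with constant $C$ if $\nu(B(u,r))\le Cr^s$ for all $u$ and $r$. We use three standard facts; see~\cite{mattila}.
\begin{itemize}
\item An analytic set of Hausdorff dimension greater than $s$ contains the compact support of an $s$-Frostman probability measure.
\item A compact set with $\dimp(K)<d$ is a countable union of compact sets of upper box dimension less than $d$.
\item If $N_\eta(L_\eta)\le\eta^{-\alpha-o(1)}$ for dyadic $\eta$, then the points lying in infinitely many $L_\eta$ form a set of Hausdorff dimension at most $\max\{\alpha,0\}$.
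\end{itemize}

\begin{thm}[Ren and Wang~\cite{rw}]\label{thm-rw}
Let $0<\sigma\le1$ and $0<t\le2$. Suppose that $L\subset\R^2$ meets each line from a family of Hausdorff dimension at least $t$ in a set of Hausdorff dimension at least $\sigma$. Then
\[\dimh(L)\ge f_t(\sigma):=\min\{\sigma+t,\ \tfrac12(3\sigma+t),\ \sigma+1\}.\]
\end{thm}

\subsection{Lines along which the density changes}

We identify the line $\{u\in\R^2:u_2=au_1+c\}$ with the point $(a,c)$. Fix a smooth, compactly supported function $\phi\ge0$ that equals $1$ on $[-5,5]$. For a finite measure $\nu$ on $[0,1]^2$, let
\[R_\eta\nu(a,c)=\frac1\eta\int\phi\Big(\frac{u_2-au_1-c}{\eta}\Big)\,d\nu(u),\qquad \Delta_\eta\nu=R_\eta\nu-R_{2\eta}\nu .\]
The next lemma is a form of the usual smoothing estimate for the Radon transform.

\begin{lem}\label{lem-lines}
Let $\eta$ be dyadic and suppose that $\nu(B(u,\eta))\preceq\eta^s$ for all $u$. Then, for $\tau>0$,
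\[N_\eta\{(a,c):|a|\le1,\ |\Delta_\eta\nu(a,c)|\ge\tau\}\preceq\eta^{s-3}\tau^{-2}\|\nu\| .\]
\end{lem}

\begin{proof}
The function $F=\Delta_\eta\nu$ is given by the formula for $R_\eta\nu$ with $\phi$ replaced by a function $\psi$ of integral zero. Thus $|\hat\psi(\eta\omega)|^2/|\omega|\preceq\eta(1+\eta|\omega|)^{-3}$. Plancherel's theorem in $c$ and the substitution $\zeta=(-a\omega,\omega)$ give
\[\int_{-2}^2\!\int|F|^2\,dc\,da=\int_{-2}^2\!\int|\hat\psi(\eta\omega)|^2|\hat\nu(-a\omega,\omega)|^2\,d\omega\,da\preceq\eta\int\frac{|\hat\nu(\zeta)|^2}{(1+\eta|\zeta|)^3}\,d\zeta .\]
The integral of $|\hat\nu|^2$ over any disc of radius $1/\eta$ is $\preceq\eta^{-2}\int\nu(B(u,\eta))\,d\nu(u)$. (Majorise the indicator of the disc by a function whose Fourier transform is $\preceq\eta^{-2}$ and is supported in $B(0,\eta)$.) Hence the last display is $\preceq\eta^{s-1}\|\nu\|$.

For $i,j\in\{0,1\}$, the function $\eta^{i+j}\partial_a^i\partial_c^jF$ has the same form as $F$, with $\pm\psi^{(i+j)}$ in place of $\psi$ and the measure $u_1^i\nu\le\nu$ in place of $\nu$. So it obeys the same bound. Summing over the dyadic $\eta$-squares $Q\subset[-2,2]\times\R$,
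\[\sum_Q\sup_Q|F|^2\preceq\eta^{-2}\sum_{i,j\in\{0,1\}}\int_{-2}^2\!\int|\eta^{i+j}\partial_a^i\partial_c^jF|^2\preceq\eta^{s-3}\|\nu\| .\qedhere\]
\end{proof}

\subsection{Planes through a point}

Let $\gamma$ be the invariant probability measure on the set $G(n,2)$ of two-dimensional subspaces of $\R^n$.

\begin{lem}\label{lem-planes}
Let $k=n-2\ge1$ and $1<s'<s-k$. If $A\subset\R^n$ is a Borel set with $\dimh(A)>s$, then $\dimh(A\cap W)\ge s'$ for a set of $W\in G(n,2)$ of positive measure.
\end{lem}

\begin{proof}
Take an $s$-Frostman probability measure $\nu$ with compact support in $A\setminus\{0\}$. Let $\nu_{W,r}$ be $r^{-k}$ times its restriction to the $r$-neighbourhood $W(r)$ of $W$. For $u,v$ in the support and small $r$,
\[\gamma\{W:u\in W(r)\}\succeq r^k,\qquad\gamma\{W:u,v\in W(r)\}\preceq r^{2k}\dist(v,\R u)^{-k}.\]
The points $v$ with $|u-v|\approx2^{-i}$ and $\dist(v,\R u)\approx2^{-j}$, where $j\ge i$, have measure $\preceq2^{j-i}2^{-js}$. Writing $I_{s'}$ for the $s'$-energy, we obtain
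\[\int\|\nu_{W,r}\|\,d\gamma\succeq1,\qquad\int I_{s'}(\nu_{W,r})\,d\gamma\preceq\sum_{i\ge0}\sum_{j\ge i}2^{i(s'-1)}2^{j(k+1-s)}<\infty .\]
Also $\|\nu_{W,r}\|^2\preceq I_{s'}(\nu_{W,r})$. By the Paley--Zygmund and Markov inequalities there is $c>0$ such that, for each small $r$, we have $\|\nu_{W,r}\|\ge c$ and $I_{s'}(\nu_{W,r})\le1/c$ on a set of $W$ of measure at least $c$. Hence, for a set of $W$ of measure at least $c$, this holds for infinitely many dyadic $r$. For such $W$, a weak limit gives a non-zero measure of finite $s'$-energy on $A\cap W$.
\end{proof}

\section{Measurability results}

As in~\cite{oneil}, we need to choose measures on the visible parts in a measurable way.

\begin{lem}\label{lem-meas}
Let $K\subset\R^n$ be compact and $s>0$.
\begin{enumerate}
\item The sets $E=\{x\notin K:\dimh(K_x)>s\}$ and
\[\{(x,W)\in(\R^n\setminus K)\times G(n,2):\dimh(K_x\cap(x+W))>s\}\]
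are analytic.
\item Let $U$ be a Borel set with $\dimh(E\cap U)>t>0$. Then there are a $t$-Frostman probability measure $\lambda$ on $E\cap U$, a constant $C$ and a Borel map $x\mapsto\mu_x$ such that, for $\lambda$-almost all $x$, $\mu_x$ is a probability measure on $K_x$ that is $s$-Frostman with constant $C$.
\end{enumerate}
\end{lem}

\begin{proof}
A point $u\in K$ belongs to $K_x$ if and only if $[x,u+(x-u)/j]$ misses $K$ for every $j\ge1$. So $\{(x,u):u\in K_x\}$ is a $G_\delta$ set. By~\cite[17.25]{kechris}, the set of pairs $(x,\nu)$, where $\nu$ is a probability measure on $K$ that is $s'$-Frostman with constant $C$ and has $\nu(K_x)=1$, is Borel. Its projection $E_{s',C}$ is analytic, and $E$ is the union of these projections over rational $s'>s$ and $C\in\N$. The same argument applies with $(x,W)$ in place of $x$.

For the second claim, some $E_{s',C}\cap U$ has dimension greater than $t$ and so carries a $t$-Frostman probability measure $\lambda$. The Jankov--von Neumann theorem~\cite[18.1]{kechris} gives a $\lambda$-measurable choice of $\mu_x$, which is Borel after a change on a null set.
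\end{proof}

\section{Proof of Theorem~\ref{thm-upper}}

Most of the work lies in the following planar statement.

\begin{prop}\label{prop-plane}
Let $K\subset\R^2$ be compact with $\dimb(K)<d$, and let $\frac12(1+d)<s<\min\{d,2\}$. Then
\[\dimh\{x\notin K:\dimh(K_x)>s\}\le T(2,d,s).\]
\end{prop}

Suppose that this set has dimension greater than $t>0$. We must show that $t\le T(2,d,s)$.

\subsection{Measure theoretic decomposition}

For every compact $K'\subset K$ we have
\begin{equation}\label{eq-subset}
K_x\cap K'\subset K'_x .
\end{equation}
By countable stability of dimension, we may therefore restrict both $K$ and the viewpoints to small discs. After an affine change of coordinates, $K\subset(0,1)^2$ and the viewpoints lie in $U=[-2,-1]\times[0,1]$. Take $\lambda$ and $\mu_x$ from Lemma~\ref{lem-meas}, discard the null set of $x$, and put
\[\PP=\int\delta_x\times\mu_x\,d\lambda(x),\qquad\mu=\int\mu_x\,d\lambda(x).\]
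Then $\mu$ is an $s$-Frostman probability measure on $K$. Let $\ell(x,u)$ be the line through $x$ and $u$, and let $a(x,u)\in[-1,1]$ be its slope.

Let $\delta$ be dyadic. A \emph{sector} from $x$ is a set $\{w\in[0,1)^2:a(x,w)\in I\}$, where $I$ is a dyadic $\delta$-interval. A dyadic $\delta$-square $Q$ has \emph{$x$-type} $(m,\bar m)$, where $m$ and $\bar m$ are dyadic, if
\[m\le\mu_x(Q)<2m\qquad\text{and}\qquad\bar m\le\mu(Q)<2\bar m .\]
Given $(x,u)$ and $\delta$, we write $S$ for the sector from $x$ that contains $u$, and $(m,\bar m)$ for the $x$-type of the square that contains $u$. The next lemma says that many squares of the same type lie in front of a typical visible point.

\begin{lem}\label{lem-typical}
Let $\varepsilon>0$. For $\PP$-almost all $(x,u)$ and all sufficiently small dyadic $\delta$:
\begin{enumerate}
\item $\delta^3\le m\preceq\delta^s$, \ $\delta^d\le\bar m\le1$ \ and \ $\delta^{1+\varepsilon}\le\mu_x(S)\preceq\delta^{s-1}$;
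\item there is a dyadic interval $J\subset[0,1)$, with $|J|\ge\delta$ and $\sup J<u_1$, such that $J\times[0,1)$ contains at least $\delta^{2\varepsilon}\mu_x(S)/m$ squares that meet $S$ and have $x$-type $(m,\bar m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The upper bounds in the first claim come from the Frostman condition. The three lower bounds fail with probability $\preceq\delta$, $\preceq\delta^dN_\delta(K)$ and $\preceq\delta^\varepsilon$ respectively, and these are summable over dyadic $\delta$.

Now fix $x$, a sector $S$ and a type. Number the columns of $\delta$-squares from left to right. Let $w_j$ be the $\mu_x$-measure of the part of $S$ that lies in squares of the given type in column $j$. Then $w_j\preceq\delta^s$. Call column $j$ \emph{early} if $\sum_{i\le j-2}w_i<\delta^\varepsilon\mu_x(S)$. The early columns form an initial segment, and the sum of $w_j$ over them is at most $\delta^\varepsilon\mu_x(S)+O(\delta^s)$.

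There are $O(1/\delta)$ sectors, and $O(\log^2(1/\delta))$ types are allowed by the first claim. So the probability that $u$ has such a type and lies in an early column for its own sector and type is
\[\preceq\log^2(1/\delta)\,(\delta^\varepsilon+\delta^{s-1}),\]
which is also summable. By the Borel--Cantelli lemma we may assume that this does not happen. Then at least $\delta^\varepsilon\mu_x(S)/(2m)$ squares of the type meet $S$ and lie over an interval $[0,\xi)$ with $\xi\in\delta\Z$ and $\xi<u_1$. This interval is a union of at most $\log_2(1/\delta)$ dyadic intervals, and one of them serves as $J$.
\end{proof}

Define
\[D_\delta(x,u)=\frac{\mu_x(S)}{m}\cdot\frac{\bar m}{\delta},\qquad h(x,u)=\liminf_{\delta\to0}\frac{\log D_\delta(x,u)}{\log\delta}.\]
Roughly, $D_\delta$ is the density along $S$ of the part of $\mu$ that lies in squares of the same type as that of $u$. By Lemma~\ref{lem-typical}, $h$ is finite almost everywhere. Fix a point $h_0\in\R$ in the support of its distribution.

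For small $\varepsilon>0$, let $G$ be the set of pairs $(x,u)$ with $u\in K_x$ that satisfy the conclusion of Lemma~\ref{lem-typical} and have $|h(x,u)-h_0|<\varepsilon$. Then $\PP(G)>0$. We estimate the dimension of
\[L=\{\ell(x,u):(x,u)\in G\}\]
from below and from above.

\subsection{Counting the lines of sight}

Put $\sigma=s-d+1$, and use the formula in Theorem~\ref{thm-rw} to define $f_t$ on the whole of $\R$.

\begin{lem}\label{lem-many}
We have $\dimh(L)>0$ and $\dimh(L)\ge f_t(\sigma+h_0-\varepsilon)$.
\end{lem}

\begin{proof}
For $(x,u)\in G$ and all small $\delta$,
\[\mu_x(S)=\delta D_\delta\,m/\bar m\preceq\delta^{1+h_0-\varepsilon+s-d}.\]
So $\mu_x(S)\preceq\delta^{\sigma'}$ with $\sigma'=\max\{\sigma+h_0-\varepsilon,\ s-1\}>0$. If $\mu_x\{u:(x,u)\in G\}>0$, then the mass distribution principle shows that the slopes $\{a(x,u):(x,u)\in G\}$ form a set of dimension at least $\sigma'$. In particular $\sigma'\le1$. These $x$ have positive $\lambda$-measure, so they form a set of dimension at least $t$. The lines through $x$ make up the line $c=x_2-ax_1$ in the $(a,c)$-plane. Theorem~\ref{thm-rw} now gives $\dimh(L)\ge f_t(\sigma')$, and $f_t$ is increasing.
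\end{proof}

\begin{lem}\label{lem-few}
For small $\varepsilon$, we have $\dimh(L)\le3-s+\min\{h_0,2h_0\}+9\varepsilon$.
\end{lem}

\begin{proof}
Let $(x,u)\in G$ and $\ell=\ell(x,u)$. There are arbitrarily small dyadic $\delta$ with
\begin{equation}\label{eq-dense}
D_\delta(x,u)\ge\delta^{h_0+\varepsilon}.
\end{equation}
Every $\delta$-square that meets $S$ lies within vertical distance $5\delta$ of $\ell$.

\medskip\noindent\emph{Case 1: $h_0<0$.} Take $\varepsilon<-h_0/4$. The squares of Lemma~\ref{lem-typical} each have $\mu$-measure at least $\bar m$. So, when~\eqref{eq-dense} holds,
\[R_\delta\mu(\ell)\ge\delta^{2\varepsilon}D_\delta\ge\delta^{h_0+3\varepsilon}.\]
Hence $|\Delta_\eta\mu(\ell)|\ge\eta^{h_0+4\varepsilon}$ for infinitely many dyadic $\eta$, since otherwise summation would give $R_\delta\mu(\ell)=O(\delta^{h_0+4\varepsilon})$. By Lemma~\ref{lem-lines}, the lines with this property at scale $\eta$ have covering number $\preceq\eta^{s-3-2h_0-8\varepsilon}$. As $\dimh(L)>0$, the required bound follows.

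\medskip\noindent\emph{Case 2: $h_0\ge0$.} We first build some measures that do not depend on $(x,u)$. Fix $\delta$ and a type $(m,\bar m)$ with $m\ge\delta^3$ and $\bar m\ge\delta^d$. At most $1/\bar m$ squares $Q$ have this $x'$-type for some viewpoint $x'$. For each of them choose one such $x'$ and put $\nu_Q=\mu_{x'}|_Q$. For a dyadic interval $J$ with $|J|\ge\delta$, let $\nu_J$ be the sum of the $\nu_Q$ with $Q\subset J\times[0,1)$. Then
\[\nu_J(B(w,\eta))\preceq\eta^s\quad\text{for }\eta\le\delta,\qquad\sum_J\|\nu_J\|\preceq\log(2/\delta)\,\frac m{\bar m}.\]
Let $L_\eta$ be the set of lines with slope in $[-1,1]$ on which
\[|\Delta_\eta\nu_J|^2\ge\eta^{h_0+8\varepsilon}\,\frac m{\bar m}\]
for some choice of $\delta>\eta$, $m$, $\bar m$ and $J$. Applying Lemma~\ref{lem-lines} and summing over these choices,
\[N_\eta(L_\eta)\preceq\log^4(1/\eta)\,\eta^{s-3-h_0-8\varepsilon}.\]
It remains to show that $\ell$ lies in infinitely many $L_\eta$.

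Take a small $\delta$ satisfying~\eqref{eq-dense}, with $m$, $\bar m$ and $J$ as in Lemma~\ref{lem-typical}. The squares found there each have $\nu_J$-measure at least $m$, so $R_\delta\nu_J(\ell)\ge\delta^{2\varepsilon}\mu_x(S)/\delta$. We know both that $\mu_x(S)/\delta\ge\delta^\varepsilon$ and that $\mu_x(S)/\delta\ge\delta^{h_0+\varepsilon}m/\bar m$. Using each bound once,
\[R_\delta\nu_J(\ell)^2\ge\delta^{h_0+6\varepsilon}\,\frac m{\bar m}.\]
On the other hand, $\nu_J$ is supported in the compact set $K\cap(\bar J\times\R)$. This set misses $\ell$, because $u$ is visible from $x$ and $x_1<\inf J<\sup J<u_1$. So $R_\eta\nu_J(\ell)=0$ for small $\eta$, and
\[R_\delta\nu_J(\ell)=-\sum_{\text{dyadic }\eta<\delta}\Delta_\eta\nu_J(\ell).\]
As $\sum_{\eta<\delta}\eta^\varepsilon<1$, some $\eta<\delta$ has $|\Delta_\eta\nu_J(\ell)|\ge\eta^\varepsilon R_\delta\nu_J(\ell)$. Since $h_0\ge0$, this gives $\ell\in L_\eta$.
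\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-plane}]
Combining the two lemmas and letting $\varepsilon\to0$,
\[f_t(\sigma+h_0)\le3-s+\min\{h_0,2h_0\}.\]
The slope of $f_t$ lies between $1$ and $\frac32$, so $f_t(\sigma+h_0)\ge f_t(\sigma)+\min\{h_0,2h_0\}$. Therefore
\[\min\{\sigma+t,\ \tfrac12(3\sigma+t),\ \sigma+1\}\le3-s .\]
The hypothesis $s>\frac12(1+d)$ says that $\sigma+1>3-s$. So either $t\le3-s-\sigma=2+d-2s$ or $t\le6-2s-3\sigma=3+3d-5s$.
\end{proof}

\subsection{Higher dimensions and packing dimension}

We claim that if $K\subset\R^n$ is compact, $\dimb(K)<d$ and $\frac12(n-1+d)<s<\min\{d,n\}$, then
\begin{equation}\label{eq-box}
\dimh\{x\notin K:\dimh(K_x)>s\}\le T(n,d,s).
\end{equation}
We may assume that $k=n-2\ge1$. Note that $T(n,d,s)=k+T(2,d-k,s-k)>k$.

Suppose that the set in~\eqref{eq-box} has dimension greater than $t>k$. It then carries a compactly supported probability measure $\lambda$ of finite $t$-energy. Fix $s'$ with $\frac12(1+d-k)<s'<s-k$, and let
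\[E_W=\{x\notin K:\dimh(K_x\cap(x+W))>s'\}.\]
Apply Lemma~\ref{lem-planes} to each $K_x-x$, with an exponent slightly larger than $s'$. Lemma~\ref{lem-meas} and Fubini's theorem then give $\lambda(E_W)>0$ for a set of $W$ of positive measure.

For almost all $W$, the projection of $\lambda$ to $W^\perp$ is absolutely continuous, and almost all of its conditional measures on the planes $W+z$ have finite $(t-k)$-energy~\cite[Theorems 9.7 and 10.7]{mattila}. So we can fix $W$ such that
\[\dimh(E_W\cap(W+z))\ge t-k\]
for a set of $z\in W^\perp$ of positive Lebesgue measure. Moreover,
\[\int_{W^\perp}N_\delta(K\cap(W+z))\,dz\preceq\delta^kN_\delta(K),\]
so $\dimb(K\cap(W+z))<d-k$ for almost all $z$. Choose a plane $V=W+z$ with both properties. For $x\in V\setminus K$ we have $(K\cap V)_x=K_x\cap V$. Proposition~\ref{prop-plane} now gives $t-k\le T(2,d-k,s')$, and letting $s'\to s-k$ proves~\eqref{eq-box}.

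Finally, let $K$, $d$ and $s$ be as in Theorem~\ref{thm-upper}, and let $\varepsilon$ be small. Write $K$ as a countable union of compact sets $K^i$ with $\dimb(K^i)<d+\varepsilon$. If $\dimh(K_x)\ge s$, then~\eqref{eq-subset} gives $\dimh(K^i_x)>s-\varepsilon$ for some $i$. By~\eqref{eq-box}, such $x$ form a set of dimension at most $T(n,d+\varepsilon,s-\varepsilon)$. Letting $\varepsilon\to0$ proves Theorem~\ref{thm-upper}.\qed

\section{Proof of Theorem~\ref{thm-lower}}

We first work in the plane. Fix $1<d\le2$ and $\frac12(1+d)\le s\le d$, and put
\[\sigma=s-d+1\in(0,1],\qquad\beta=2+d-2s\in[0,1].\]
Then
\[\sigma+\beta=3-s\ge1,\qquad T(2,d,s)=\beta+\max\{\beta-\sigma,0\},\]
and $\beta=1$ exactly when $s=\frac12(1+d)$. The viewpoints will lie in $[0,1]^2$, and $K$ in $[2,3]\times[0,4]$. The line through $x$ with slope $a$ has height
\[y(x,a,\xi)=x_2+a(\xi-x_1)\]
at the abscissa $\xi$.

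\subsection{A family of lines and a set that they miss}

Let $\delta\le\rho$ be dyadic and $\varepsilon\ge0$. Let $Z$ be a non-empty $\delta$-separated subset of an interval of length $\rho$. We call $Z$ \emph{$\alpha$-spread} if
\[\#(Z\cap J)\le C_0r^{-\varepsilon}(r/\rho)^\alpha\,\#Z\]
for every interval $J$ of length $r\in[\delta,\rho]$. We call it \emph{$\alpha$-regular} if, in addition, $N_r(Z)\le C_0r^{-\varepsilon}(\rho/r)^\alpha$ for these $r$. Here $C_0$ is a large absolute constant.

For $0\le\alpha\le1$, every dyadic $\rho$-interval contains an $\alpha$-regular subset of $\delta\Z$, even with $\varepsilon=0$. Indeed, after rescaling the interval to $[0,1)$, allow the $i$th binary digit to be non-zero only when $\lfloor\alpha i\rfloor>\lfloor\alpha(i-1)\rfloor$.

In the next lemma, $\cA$ is a set of slopes and $\cC\times\cB$ is a set of viewpoints.

\begin{lem}\label{lem-block}
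Let $\rho$ be dyadic and $\varepsilon>0$. For some arbitrarily small dyadic $\delta$, there are sets $\cA,\cB,\cC\subset[0,1)\cap2\delta\Z$ and a finite set $\Xi\subset[2,3)$, with a number $q(\xi)\in[1,2]$ for each $\xi\in\Xi$, such that:
\begin{enumerate}
\item in each dyadic $\rho$-interval of $[0,1)$, $\cA$ is $\sigma$-spread and $\cB$ is $\beta$-spread; if $\beta>\sigma$, then $\cC$ is $(\beta-\sigma)$-spread there, and otherwise $\cC=\{0\}$;
\item in each dyadic $\rho$-interval of $[2,3)$, $\Xi$ is $(s-1)$-regular;
\item for all $x\in\cC\times\cB$, $a\in\cA$ and $\xi\in\Xi$,
\[\dist\big(q(\xi)\,y(x,a,\xi),\ \delta\Z\big)\le\delta/10 .\]
\end{enumerate}
Moreover $(0,0)\in\cC\times\cB$, and $q\equiv1$ if $\beta=1$.
\end{lem}

\begin{proof}
Fix integers $m\ge2+3/\varepsilon$ and $l\ge2m/\varepsilon$, and put $M=l+m$ and $\kappa=1/(100l)$. Let $b$ be a large power of two and $\delta=b^{-M}$. Below, $o(1)$ refers to $b\to\infty$. Let $A$ and $B$ be the least powers of two with
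\[A\ge b^\sigma,\qquad B\ge\min\{b,\ b^\beta\log b\}.\]
Both divide $b$, both tend to infinity, and $AB/b\to\infty$.

\medskip\noindent\emph{Slopes and viewpoints.} For a power of two $H$ with $1/\rho\le H\le b$, let
\[D(H)=\Big\{\frac1H\sum_{i=0}^lz_ib^{-i}:\ z_i\in\Z,\ 0\le z_0<H,\ 0\le z_i\le\kappa H\text{ for }i\ge1\Big\}.\]
Put $\cA=D(A)$, $\cB=D(B)$ and, if $\beta>\sigma$, $\cC=D(B/A)$. These sets lie in $[0,1)\cap b^{-l-1}\Z$.

We check that $D(H)$ is $\alpha$-spread in each dyadic $\rho$-interval when $H=b^{\alpha+o(1)}$. This is trivial for $\alpha=0$, so let $\alpha>0$. Put $g_i=b^{-i}/H$. The digits $z_0,\dots,z_i$ determine, and are determined by, the dyadic $g_i$-interval containing the point. Such an interval holds a proportion at most $(\rho H)^{-1}(\kappa H)^{-i}$ of the points in the $\rho$-interval.

An interval of length $r\ge g_0$ therefore holds a proportion at most $3r/\rho$. If $g_i\le r<g_{i-1}$ with $1\le i\le l$, then it meets at most two dyadic $g_{i-1}$-intervals and at most $3r/g_i$ dyadic $g_i$-intervals. The proportion is then at most
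\[3\rho^{-1}\kappa^{-l}H^{-i}\min\{1,rb^i\}\le b^{o(1)}r^\alpha\le r^{\alpha-\varepsilon/2},\]
since $r<1/H$. For $\delta\le r<g_l$ we use the bound at $g_l$ and lose a factor of at most $b^m\le r^{-\varepsilon/2}$. This proves the first claim.

\medskip\noindent\emph{The set $\Xi$.} Call a point $\xi_0\in[2,3)\cap b^{1-m}\Z$ \emph{good} if
\[|Ap'-\xi_0Bq'|\ge10\]
for all integer pairs $(p',q')\ne(0,0)$ with $|p'|\le\kappa b/A$ and $|q'|\le\kappa b/B$. If $\xi_0$ is not good, then $|Ap'-\xi Bq'|<11$ throughout $[\xi_0,\xi_0+b^{1-m}]$ for some such pair. As $A$ and $B$ are large, we may take $q'\ge1$ and $1\le p'\le4Bq'/A$. So these intervals have total length at most
\[\sum_{1\le q'\le b/B}\frac{4Bq'}{A}\cdot\frac{22}{Bq'}\le\frac{88\,b}{AB}=o(1).\]

Let $I\subset[2,3)$ be a dyadic $\rho$-interval. In its first quarter, take a subset of $b^{1-m}\Z$ that is $(s-1)$-regular down to the scale $b^{1-m}$. Translate it by a random element of $b^{1-m}\Z\cap[\rho/4,\rho/2]$. Each translated point is good with probability $1-o(1)$, so for some translation at least half of them are good. We keep these good points, which still form an $(s-1)$-regular set down to that scale.

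For each point $\xi_0$ that we have kept, put into $\Xi$ all the ratios $\xi=p/q$, where
\[p=\xi_0+A\sum_{j=m+1}^Mp_jb^{-j},\qquad q=1+B\sum_{j=m+1}^Mq_jb^{-j},\]
and the digits are integers with $0\le p_j\le\kappa b/A$ and $0\le q_j\le\kappa b/B$. Set $q(\xi)=q\in[1,2]$. If $\beta=1$, then $B=b$ and $q=1$. At each level $j$ the number of digit pairs is
\[b^{(1-\sigma)+(1-\beta)+o(1)}=b^{s-1+o(1)}.\]

Suppose that $\xi=p/q$ and $\xi'=p'/q'$ come from the same $\xi_0$, and that their digits first differ at level $j$. Then
\[q(\xi-\xi')=\sum_{i\ge j}\big(A(p_i-p_i')-\xi'B(q_i-q_i')\big)b^{-i}.\]
Each coefficient is at most $5\kappa b$ in modulus, so $|\xi-\xi'|\le b^{1-j}$. In particular, all these ratios lie within $b^{-m}$ of $\xi_0$, and so in $I$. As $\xi_0$ is good, the coefficient with $i=j$ is then at least $9$ in modulus. Hence
\[4b^{-j}\le|\xi-\xi'|\le b^{1-j}.\]
It follows that $\Xi$ is $\delta$-separated and that $q(\xi)$ is well defined. For $r\ge b^{1-m}$, the set $\Xi\cap I$ inherits both regularity bounds from the points $\xi_0$. For $\delta\le r<b^{1-m}$, the last display and the count of digits give both bounds up to a factor $b^{2+o(1)}\le r^{-\varepsilon}$. This proves the second claim.

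\medskip\noindent\emph{The heights.} Let $x\in\cC\times\cB$, $a\in\cA$ and $c=x_2-ax_1$. Multiplying out the digits of $a$ and $x_1$,
\[c=\frac1B\sum_{i=0}^{2l}c_ib^{-i},\qquad c_i\in\Z,\quad|c_i|\le B,\quad|c_i|\le B/50\text{ for }i>l .\]
For $\xi=p/q\in\Xi$ we have
\[q\,y(x,a,\xi)=ap+cq=a\xi_0+c+\big(a(p-\xi_0)+c(q-1)\big).\]
The first term lies in $\delta\Z$, since $a\in b^{-l-1}\Z$ and $\xi_0\in b^{1-m}\Z$. In the second, the summands with $i<M$ lie in $\delta\Z$, and the rest add up to at most $\delta/25$ in modulus.

In the third term the factors $A$ and $B$ cancel. It equals $\sum_kz_kb^{-k}$, where each $z_k$ is a sum of at most $2l$ integers of modulus at most $\kappa b$. So $|z_k|\le b/50$. The summands with $k\le M$ lie in $\delta\Z$, and the rest again add up to at most $\delta/25$. This proves the third claim.
\end{proof}

\subsection{The construction}

Let $U_1,U_2,\dots$ be a sequence in which every closed interval with dyadic rational endpoints occurs infinitely often, and in which the endpoints of $U_k$ lie in $2^{1-k}\Z$. At stage $k$ we shall make the part of $K$ over $U_k$ transparent to the lines along which we look at the rest.

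Put $\rho_0=1$. Given $\rho_{k-1}$, apply Lemma~\ref{lem-block} with $\rho=\rho_{k-1}$ and $\varepsilon=1/k$ to obtain $\delta_k\le\frac12\rho_{k-1}^k$, together with $\cA_k$, $\cB_k$, $\cC_k$, $\Xi_k$ and $q_k$. Let $\rho_k=\delta_k/256$. For a finite set $Z$, let $[Z]_k$ be the union of the closures of the dyadic $\rho_k$-intervals that meet $Z$. We record that, for $x\in[0,1]^2$, $a\in[0,1]$, $\xi\in[2,3]$ and $q\in[1,2]$,
\begin{equation}\label{eq-move}
\begin{gathered}
\text{moving each of $x_1$, $x_2$, $a$ and $\xi$ by at most $\rho_k$}\\
\text{changes $q\,y(x,a,\xi)$ by at most $12\rho_k<\delta_k/20$.}
\end{gathered}
\end{equation}

We define nested sets $X_k$, each a union of closed dyadic $\rho_k$-intervals, starting from $X_0=[2,3]$. At the same time we define compact sets $K_k\subset X_k\times[0,4]$. Let $I$ be one of the intervals of $X_{k-1}$. (When we intersect such an interval with a finite set, we omit its right endpoint.)
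\begin{itemize}
\item If $I\subset U_k$, replace $I$ by $[\Xi_k\cap I]_k$. For each $\xi\in\Xi_k\cap I$, put into $K_k$ the set
\[[\{\xi\}]_k\times\{y\in[0,4]:\dist(q_k(\xi)y,\delta_k\Z)\ge\delta_k/4\}.\]
\item Otherwise, choose a $(d-1)$-regular set $Z_I\subset I\cap\delta_k\Z$, replace $I$ by $[Z_I]_k$, and put $[Z_I]_k\times[0,4]$ into $K_k$.
\end{itemize}
Let
\[X=\bigcap_kX_k,\qquad K=\bigcap_kK_k,\qquad E=\bigcap_k[\cC_k]_k\times[\cB_k]_k .\]

Because $\rho_k\le\frac12\rho_{k-1}^k$, every constant $C$ satisfies
\begin{equation}\label{eq-loss}
\prod_{j\le k}C\rho_j^{-2/j}=\rho_k^{-o(1)}\qquad\text{as }k\to\infty .
\end{equation}
Since $s\le d$, multiplying the covering bounds from successive stages gives $N_r(X)\le r^{1-d-o(1)}$. So $\dimb(K)\le d$. For the infinitely many $k$ with $U_k\supset[2,3]$, we have $N_{\rho_k}(X)\le\rho_k^{1-s-o(1)}$. So $\dimh(K)\le s$.

For lower bounds we use the following observation. Suppose that a set is built by replacing each $\rho_{k-1}$-square by some of its dyadic $\rho_k$-subsquares, and that a disc of radius $r\in[\rho_k,\rho_{k-1}]$ always meets a proportion at most
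\begin{equation}\label{eq-spread}
Cr^{-2/k}(r/\rho_{k-1})^\alpha
\end{equation}
of these subsquares. Divide mass equally among the subsquares at each stage. By~\eqref{eq-loss}, discs of radius $r$ receive mass at most $r^{\alpha-o(1)}$, so the limit set has Hausdorff dimension at least $\alpha$. In particular, the first part of Lemma~\ref{lem-block} gives
\[\dimh(E)\ge\beta+\max\{\beta-\sigma,0\}=T(2,d,s).\]

\subsection{The visible parts}

\begin{lem}\label{lem-visible}
For every $x\in E$, we have $\dimh(K_x)\ge s$. If $\beta=1$, the same holds for every $x\in[0,1]^2$.
\end{lem}

\begin{proof}
Let $x\in E$. The map $\Phi(\xi,a)=(\xi,y(x,a,\xi))$ is bi-Lipschitz from $F_0=[2,3]\times[0,1]$ into $[2,3]\times[0,4]$. We build nested sets $F_k$, each a union of closed dyadic $\rho_k$-squares lying over intervals of $X_k$. Let $I\times J$ be a square of $F_{k-1}$.

If $I\not\subset U_k$, replace it by $[Z_I]_k\times[\cA_k\cap J]_k$. Then~\eqref{eq-spread} holds with $\alpha=(d-1)+\sigma=s$.

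If $I\subset U_k$, consider each $\xi\in\Xi_k\cap I$ and each dyadic interval $J'\subset J$ of length $2\delta_k$. The derivative of $q_k(\xi)y(x,a,\xi)$ in $a$ is at least $1$, so this quantity lies in $\delta_k(\Z+\frac12)$ for some $a\in J'$. Keep the $\rho_k$-square that contains one such point $(\xi,a)$. Then~\eqref{eq-spread} holds with $\alpha=(s-1)+1=s$.

The set $F=\bigcap_kF_k$ thus has dimension at least $s$. By~\eqref{eq-move}, $\Phi(F_k)\subset K_k$ for every $k\ge1$, so $\Phi(F)\subset K$.

We claim that $\Phi(F)\subset K_x$. Let $(\xi,a)\in F$, and suppose that $\Phi(\xi',a)\in K$ for some $\xi'\ne\xi$. Choose $k$ such that $\xi'$ is interior to $U_k$, $\xi\notin U_k$ and $|U_k|\le1/20$. Since $\Phi(\xi',a)\in K_k$, there is $\xi''\in\Xi_k\cap U_k$ within $\rho_k$ of $\xi'$ such that
\begin{equation}\label{eq-far}
\dist\big(q_k(\xi'')\,y(x,a,\xi'),\ \delta_k\Z\big)\ge\delta_k/4 .
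\end{equation}
Since $\xi\notin U_k$, the slope $a$ is within $\rho_k$ of $\cA_k$. Also $x_1$ and $x_2$ are within $\rho_k$ of $\cC_k$ and $\cB_k$. By Lemma~\ref{lem-block} and~\eqref{eq-move}, the distance in~\eqref{eq-far} is at most $\delta_k/10+\delta_k/20$. This contradiction proves the claim.

Now let $\beta=1$, and let $x\in[0,1]^2$ be arbitrary. Here $q_k\equiv1$, and Lemma~\ref{lem-block} with the viewpoint $(0,0)$ says that $a\xi$ is within $\delta_k/10$ of $\delta_k\Z$ for $a\in\cA_k$ and $\xi\in\Xi_k$. Fix $\xi_k\in[2,3]$, lying in $U_k$ if possible. In building $F_k$, replace each $a\in\cA_k$ by a number $a'\in[a,a+\delta_k]$ for which
\[x_2-ax_1+(a'-a)(\xi_k-x_1)\in\delta_k\Z .\]
This changes only the constant in~\eqref{eq-spread}. For $\xi\in\Xi_k\cap U_k$, the height $y(x,a',\xi)$ differs from $a\xi+(a'-a)(\xi-\xi_k)$ by an element of $\delta_k\Z$. When $|U_k|\le1/20$, the distance in~\eqref{eq-far} is therefore at most $\delta_k/10+\delta_k/20+\delta_k/20$, and we reach the same contradiction.
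\end{proof}

Since $\dimh(K)\le s$, Lemma~\ref{lem-visible} and Theorem~\ref{thm-upper} prove Theorem~\ref{thm-lower} for $n=2$.

\subsection{Connected sets in higher dimensions}

Let $k=n-2\ge1$, and let $K$ and $E$ be the planar sets built for the parameters $d-k$ and $s-k$. If $s=\frac12(n-1+d)$, take $E=[0,1]^2$ instead. The set
\[\Gamma=\big(K\times[0,1]^k\big)\cup\big([2,3]\times[0,4]\times\{0\}\big)\subset\R^n\]
is compact and connected. As $s>2$, it has Hausdorff dimension $s$ and upper box dimension at most $d$.

Let $x\in E$, $u\in K_x$ and $z,w\in(0,1)^k$. The segment from $(x,z)$ to $(u,w)$ misses the second piece of $\Gamma$. It projects injectively onto $[x,u]$, so it meets the first piece only at $(u,w)$. Hence
\[\Gamma_{(x,z)}\supset K_x\times(0,1)^k,\]
and this set has dimension $s$. The set $E\times(0,1)^k$ of such viewpoints has dimension at least $k+T(2,d-k,s-k)=T(n,d,s)$, and it has interior points when $s=\frac12(n-1+d)$. Together with Theorem~\ref{thm-upper}, this proves Theorem~\ref{thm-lower}, and hence Theorem~\ref{thm-short}.\qed

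\end{document}
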